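\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\title{Exact Multicritical Points of Potts Spin Glasses on the Triangular Lattice in the Large-$q$ Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We rigorously locate, as $q\to\infty$, the multicritical points of $q$-state Potts spin glasses with general three-body disorder on the triangular lattice. The disorder enters only through a probability law on $[0,2]$, its spectrum. Along a strictly increasing family of spectra, the ferromagnetic and paramagnetic phases meet at a single point of the Nishimori line, the percolation threshold of the $q=\infty$ random Potts ferromagnet. If the family contains a spectrum symmetric about $1$, that spectrum is the multicritical point. The duality conjecture requires only that the mean be $1$, so it is asymptotically exact in all these cases. They include Ohzeki's three-body model, for which we bound the relative error by $q^{-3/8+o(1)}$. His two multicritical lines are also asymptotically exact, although their two-replica systems are not self-dual. Conversely, we give a model with self-dual one- and two-replica systems for which the conjecture fails at leading order. The main tool is a form of the direct triangular duality that needs no replicas.
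\end{abstract}

\noindent Keywords: spin glass, multicritical point, Potts model, triangular lattice, duality, percolation

\section{Introduction}
Few transition points of finite-dimensional spin glasses are known exactly. The most successful proposal is the duality conjecture \cite{NN,MNN} for the multicritical point, where ferromagnetic order disappears along the Nishimori line \cite{N81}. This point is also the optimal threshold of a toric code \cite{DKLP}.

Ohzeki \cite{O07} applied the conjecture to Potts spin glasses on the triangular lattice. He predicted multicritical points for the $q$-state model with three-body interactions, and multicritical lines for two models with two- and three-body interactions. He asked when such predictions are exact and considered two conditions:
\begin{itemize}
\item[(i)] the systems with $n=1$ and $n=2$ replicas are self-dual;
\item[(ii)] a single equation between principal Boltzmann factors gives their transition points.
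\end{itemize}
Since (i) fails for the lines when $q\ge3$, he left that case in doubt.

Later work indicates that the conjecture is an excellent approximation rather than an identity. Deviations occur on hierarchical lattices \cite{HB}, and larger clusters give corrected estimates \cite{ONB,O09,OJ}. For the $\pm J$ model on the square lattice, the conjectured density of negative bonds is $0.110028$, the corrected one is $0.10929(2)$ \cite{OJ}, and the numerical one is $0.1092212(4)$ \cite{WDZ}. Simulations of Potts models with $3\le q\le10$ do not resolve a deviation \cite{AWK}. Recent analytic estimates still rest on replica assumptions \cite{En,MT}. The rigorous results known to us are widely separated bounds. Order is proved at weak disorder \cite{DKLP,AMMSS}, and its absence by comparison with percolation \cite{AB,PW}, which gives $0.1464$ in the example above.

Here we obtain bounds that match as $q\to\infty$, for a class of three-body disorder that includes Ohzeki's and the Gaussian one. The correct self-duality condition turns out to be the symmetry of a whole distribution, of which the conjecture retains only the mean (Theorem 1). We confirm Ohzeki's points and lines in this limit (Theorem 2), and we construct a model that satisfies (i) and (ii) but violates the conjecture (Theorem 3). These conditions are thus neither necessary nor sufficient for asymptotic exactness.

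We begin in \S2 with the random ferromagnet at $q=\infty$. The spin glasses are defined in \S3. In \S4 we recall the conjecture and prove mutually dual criteria for the two phases. The multicritical points and lines follow in \S5, and \S6 discusses what remains open. Two longer proofs are given in the appendices. The letters $c$ and $C$ denote positive constants whose values may change.

\section{Random Potts ferromagnet with three-body interactions}
Sites are integer combinations of two unit vectors $e_1$ (horizontal) and $e_2$ at angle $\pi/3$. A \emph{face} is an up-pointing triangle $\{z,z+e_1,z+e_2\}$, and $Q_n$ is the set of faces with $z\in[-n,n]^2$. The down-pointing triangles are the \emph{dual sites}. Each face borders three of them, and the dual structure is the original one rotated by $\pi$. Two faces are adjacent if they share a site or, equivalently, a dual site. With this adjacency the faces form a triangular lattice.

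For a finite set $B$ of faces, let $r(B)$ be the number of its sites minus the number of its connected components. Consider the ferromagnet with the factor $1+q^{x_f}\delta(\sigma_1-\sigma_2)\delta(\sigma_2-\sigma_3)$ on each face $f$. Its random-cluster expansion gives $B$ a weight proportional to $q^{\Phi_x(B)}$, where
\[
\Phi_x(B)=x(B)-r(B),\qquad x(B)=\sum_{f\in B}x_f .
\]
The maximizers of $\Phi_x$ dominate at $q=\infty$. This optimization problem was developed for two-body ferromagnets in refs.~\cite{JRI,AIPS}.

For finite $K$ and arbitrary $B$, let $r(K|B)$ be the decrease in the number of clusters of sites when $K$ is added to $B$. It is nonincreasing in $B$, so $\Phi_x$ is supermodular. Starred objects are defined in the same way with dual sites. By Euler's formula, $2|B|-r(B)$ is the number of finite dual clusters of the complement $B^c$. Hence, for disjoint finite $B$ and $K$,
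\begin{equation}
r(K|B)+r^*(K|(B\cup K)^c)=2|K|. \label{euler}
\end{equation}
If $W$ maximizes $\Phi_x$ among the subsets of a finite set $\Lambda$, then
\begin{equation}
x(K)\le r(K|W)\quad(K\subset\Lambda\setminus W),\qquad
x(K)\ge r(K|W\setminus K)\quad(K\subset W). \label{opt}
\end{equation}

Call a finite set $B$ \emph{dense} if $\Phi_x(B')<\Phi_x(B)$ for every proper subset $B'$. This condition is open and increasing in $x$, and the components of a dense set are dense. By supermodularity, every dense subset of $\Lambda$ lies in every maximizer. The union $B_\Lambda(x)$ of the dense subsets of $\Lambda$ is therefore the smallest maximizer, and is itself dense. The \emph{optimal set} $B(x)$ is the union of all finite dense sets.

Partition the sites of a connected dense set $B$ into $n\ge2$ classes, and let $K$ consist of the faces of $B$ that are not contained in one class. Then $K\neq\emptyset$, and
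\begin{equation}
x(K)>r(B)-r(B\setminus K)\ge n-1. \label{cut}
\end{equation}

Now let the $x_f$ be independent with law $\mu$ on $[0,2]$, and let $\mu^*$ be the law of $2-x_f$. We use the following finite-size condition on $\mu$.
\begin{quote}
(C) For some $L$, with probability greater than $1-\eps_0$, the set $B_{Q_{6L}}(x)$ contains a circuit in $Q_{4L}\setminus Q_{3L}$ surrounding $Q_{3L}$.
\end{quote}
To fix $\eps_0$, call the translates $Q_{6L}+2Lz$, $z\in\mathbb Z^2$, \emph{blocks}. The circuits of neighboring blocks intersect. Suppose that each block is ``bad'' with probability at most $2\eps_0$, and that blocks whose indices are at mutual distances greater than $600$ are independent. We take the absolute constant $\eps_0$ so small that the usual counting of paths gives the following bound.
\begin{quote}
(P) The probability that a given block starts a self-avoiding path of $k$ blocks, diagonal steps allowed, at least half of which are bad, is at most $100^{-k}$.
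\end{quote}

By (P), if $\mu$ satisfies (C), then $B(x)$ percolates. If $\mu^*$ satisfies (C), then circuits of $B^*(2-x)$ surround every finite set, and $B(x)$ does not percolate because the two sets are disjoint. Indeed, if dense sets $B$ and $B^*$ met in $K\ne\emptyset$, then
\[
2|K|=x(K)+(2-x)(K)>r(K|B\setminus K)+r^*(K|B^c),
\]
contrary to eq.~(\ref{euler}). In particular, $\mu$ and $\mu^*$ cannot both satisfy (C).

We next define a strict order on laws. Let $T_\eta(t)=\min(t+\eta,2)$ for $t>0$, and $T_\eta(0)=0$. Let $F_\mu^{-1}$ be the quantile function of $\mu$, with $F_\mu^{-1}(1)$ the top of the support. We write $\mu\succ\nu$ if, for some $\eta>0$,
\begin{equation}
F_\mu^{-1}(u)\ge T_\eta\bigl(F_\nu^{-1}(\min(u+\eta,1))\bigr)\qquad(0<u<1). \label{order}
\end{equation}
A family $(\mu_s)$ is \emph{strictly increasing} if $\mu_s\succ\mu_{s'}$ and $\mu_{s'}^*\succ\mu_s^*$ whenever $s>s'$.

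\begin{proposition}\label{dich}
For every law $\nu$ on $[0,2]$, either every $\mu\succ\nu$ satisfies {\rm(C)}, or every $\mu\succ\nu^*$ satisfies {\rm(C)}.
\end{proposition}

The proof is in Appendix A. The proposition supplies the uniqueness of the transition, which duality arguments for random ferromagnets usually assume \cite{KD}.

\section{Potts spin glass model}
The spins $\sigma_i$ take values in $\mathbb Z_q$. Their three differences around a face $f$ form an element $\nabla_f\sigma$ of the group
\[
G=\{(g_{12},g_{23},g_{31})\in\mathbb Z_q^3:\ g_{12}+g_{23}+g_{31}=0\},\qquad |G|=q^2 .
\]
The face Boltzmann factors $A_f:G\to[0,\infty)$ are independent, with law
\begin{equation}
P(dA)=A(0)\,P_0(dA). \label{NL}
\end{equation}
The Nishimori condition is that the measure $P_0$ be invariant under the translations of $G$. We speak of \emph{three-body disorder} if it is invariant under all permutations of $G$.

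We fix $\sigma=0$ outside the box of sites $V_N=[-N,N]^2$. A configuration has weight $\prod_fA_f(\nabla_f\sigma)$, the product running over the faces that meet $V_N$. Thermal and configurational averages are written $\langle\cdot\rangle$ and $[\cdot]$, and $e_q(a)=e^{2\pi ia/q}$. The model is \emph{ferromagnetic} if
\[
\liminf_{N\to\infty}M_N>0,\qquad M_N=\frac1{|V_N|}\sum_{i\in V_N}[\langle\delta(\sigma_i)\rangle]-\frac1q .
\]
It is \emph{paramagnetic} if $[|\langle e_q(a\sigma_o)\rangle|]\le Ce^{-cd}$ for all $N$, all $a\neq0$ and all sites $o$, where $d$ is the distance from $o$ to $V_N^c$. This implies $M_N\to0$.

We need two standard consequences of gauge invariance \cite{N81,NS}. Put $A_f^\sigma(g)=A_f(g+\nabla_f\sigma)$ and $Z_a=\sum_\sigma e_q(a\sigma_o)\prod_fA_f(\nabla_f\sigma)$. The substitution $A\to A^\sigma$ preserves $P_0$ and $|Z_a|$. Applying it to $\int\prod_fP_0(dA_f)A_f(0)\,|Z_a|/Z_0$ and averaging over $\sigma$ gives
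\begin{equation}
[|\langle e_q(a\sigma_o)\rangle|]=q^{-|V_N|}\int\prod_fP_0(dA_f)\,|Z_a|. \label{gauge}
\end{equation}
Moreover, the joint density $\prod_fA_f(0)A_f(\nabla_f\sigma)/Z_0$ of the disorder and a Gibbs sample $\sigma$ is invariant under $(A,\sigma)\to(A^\sigma,-\sigma)$. Hence \emph{$A^\sigma$ has the same law as $A$}.

Following Edwards and Sokal \cite{ES}, draw $u$ uniformly from $[0,A(0)]$ and set
\[
S=\{g:A(g)\ge u\},\qquad x=2-\log_q|S|\in[0,2].
\]
We call $S$ the \emph{list}, and the law of $x$ the \emph{spectrum} of the disorder. It plays the role of the information spectrum in coding theory \cite{VH}.

\paragraph{Ohzeki's models.} With $v_j=e^{K_j}-1\ge0$, these have
\begin{equation}
A(g)=\prod_{ij}\{1+v_2\delta(g_{ij}+l_{ij})\}\;\Bigl\{1+v_3\prod_{ij}\delta(g_{ij}+m_{ij})\Bigr\}. \label{oh}
\end{equation}
For type I, $P_0$ is uniform in $(l,m)\in\mathbb Z_q^3\times\mathbb Z_q^3$. For type II, $m=l$ and $P_0$ is uniform in $l$. Equation (\ref{NL}) is then his Nishimori surface. If $v_2=0$, the factor $A$ is either constant or singles out one element of $G$, so the disorder is three-body. For every $q$ its spectrum is
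\begin{equation}
(1-\theta)\delta_0+\theta\delta_2,\qquad \theta=\frac{v_3}{q^3+v_3}=1-q^3p_3, \label{theta}
\end{equation}
where $p_3$ is the probability of each nonzero $m$. This family is strictly increasing in $\theta$.

\paragraph{Gaussian models.} Let $A(g)=\exp(\beta J_g)$, with independent Gaussians $J_g$ of unit variance. The mean is $\beta$ for $g=0$ and zero otherwise. Take $\beta^2=2\xi\ln q$, where $\xi\in(0,2)$ may be drawn independently on each face. The list consists of the $g$ with $J_g\ge\beta+O(1)$, and each $g\neq0$ belongs to it with probability $q^{-\xi+o(1)}$. The spectrum therefore tends to the law of $\xi$. The translates of any law whose support is an interval or a point form a strictly increasing family, because its quantile function is continuous.

\section{Duality and conjecture}
We first express the conjecture through the spectrum. We then prove the following criteria, which take its place.

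\begin{proposition}\label{crit}
Consider three-body disorders whose spectra converge weakly to $\mu$ as $q\to\infty$.
\begin{itemize}
\item[(a)] If $\mu$ satisfies {\rm(C)}, the model is ferromagnetic for all large $q$.
\item[(b)] If $\mu^*$ satisfies {\rm(C)}, the model is paramagnetic for all large $q$.
\end{itemize}
\end{proposition}

Since denseness is an open condition, there is $\delta>0$ such that (C) survives when all weights are lowered by $2\delta$. By weak convergence, the same holds for the actual spectrum, or its dual, at all large $q$. In both proofs $L$ and $\delta$ are fixed in this way, independently of $q$.

\subsection{The conjecture}
The principal factors of the $n$-replicated model and of its direct triangular dual are $[A(0)^n]$ and $q^{-n}[(\sum_gA(g))^n]$. Equating them and letting $n\to0$ gives the conjecture of ref.~\cite{O07}:
\begin{equation}
H\equiv\Bigl[\ln\frac{\sum_gA(g)}{A(0)}\Bigr]=\ln q . \label{conj}
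\end{equation}
Order is predicted for $H<\ln q$.

Let $X$ be uniform on $G$ and, given $X$, let $A$ have law $A(X)P_0(dA)$. Then $H$ is the conditional entropy of $X$ given $A$. Form the list with $u$ uniform on $[0,A(X)]$. Given $A$ and $S$, the variable $X$ is uniform on $S$, so $H\ge[\ln|S|]$. Conversely, $A$ and the integer $\lceil\log_2|S|\rceil$, which takes $O(\ln q)$ values, confine $X$ to a set of size at most $2|S|$. Therefore
\begin{equation}
H/\ln q=2-[x]+O(\ln\ln q/\ln q). \label{mean}
\end{equation}
At $q=\infty$ the conjecture thus says that \emph{the spectrum has mean $1$}.

Every three-body disorder with finite moments satisfies (i) and (ii) in the sense in which they are checked in ref.~\cite{O07}. Permutation invariance gives
\begin{align*}
[A(g)]&=a_1+b_1\delta(g),\\
[A(g)A(g')]&=a_2+b_2\{\delta(g)+\delta(g')+\delta(g-g')\}+c_2\delta(g)\delta(g').
\end{align*}
After the sign of the second dual replica is reversed, the duality maps $(a_1,b_1)$ to $(b_1/q,qa_1)$ and $(a_2,b_2,c_2)$ to $(c_2/q^2,b_2,q^2a_2)$. The fixed-point conditions are $b_1=qa_1$ and $c_2=q^2a_2$. Each is equivalent to the equality of the principal factors.

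\subsection{Ferromagnetic phase}
\begin{lemma}\label{peierls}
Let ``good'' be a property of the disorder in a block that has probability at least $1-2\eps_0$. Suppose that whenever a block is good for both $A$ and $A^\sigma$, the configuration $\sigma$ is constant on a circuit of faces or bonds going around its annulus. Then $\liminf M_N\ge c/L-1/q$, with $c$ absolute.
\end{lemma}

\begin{proof}
Let $\sigma$ be a Gibbs sample. If a block is not joined to infinity by blocks good for both disorders, it lies on or inside a circuit of blocks, possibly a single block, each bad for at least one disorder. At least half of them are bad for the same one. Both $A$ and $A^\sigma$ obey (P), so this has probability at most $2\sum_kk\,100^{-k}<1/2$. Otherwise a chain of intersecting circuits carries the boundary value $0$ to the circuit of the block, which has at least $L$ sites. There is one block per $4L^2$ sites, and each site lies in boundedly many blocks.
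\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}(a)]
We use a threshold test in the manner of Shannon's random-coding argument. Let $R_f(g)$ be the number of $g'$ with $A_f(g')\ge A_f(g)$. Let $\hat x_f(g)$ be $2-\log_qR_f(g)$ rounded down to a multiple of $\delta$. Since $R_f(0)\le|S_f|$, we have $\hat x_f(0)\ge x_f-\delta$. At most $R$ elements satisfy $R_f(g)\le R$, and the nonzero elements are exchangeable. Hence
\begin{equation}
P(\hat x_f(g)\ge t)\le\frac{q^{2-t}}{q^2-1}\le2q^{-t}\qquad(g\ne0). \label{rank}
\end{equation}

Call a block good if both of the following hold.
\begin{enumerate}
\item Some connected set in it is dense for the weights $\hat x_f(0)-\delta$ and contains a circuit as in (C).
\item No connected set $B$ in it is dense for the weights $\hat x_f(\nabla_f\tau)-\delta$ with $\tau$ nonconstant on the sites of $B$.
\end{enumerate}
The first property fails with probability less than $\eps_0$.

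For the second, fix $B$ and the partition of its sites into the $n\ge2$ level sets of $\tau$. Up to a constant there are at most $q^{n-1}$ such $\tau$. On the set $K$ of eq.~(\ref{cut}) we have $\nabla_f\tau\ne0$, and denseness requires $\sum_{f\in K}\hat x_f(\nabla_f\tau)>n-1+\delta$. The rounded weights take boundedly many values, so eq.~(\ref{rank}) bounds the probability of this by $Cq^{-(n-1+\delta)}$. Summing over $\tau$, the partition and $B$, the second property fails with probability at most $C(L,\delta)q^{-\delta}$.

Finally, the first property for $A^\sigma$ gives a connected set that is dense for $\hat x_f(\nabla_f\sigma)-\delta$. By the second property for $A$, $\sigma$ is constant on it. Lemma \ref{peierls} applies.
\end{proof}

\subsection{Paramagnetic phase}
The Fourier transform of a random Boltzmann factor need not be positive, which is why the usual duality requires replicas. We work instead with square roots of the weights, regarded as vectors in a Hilbert space. The underlying idea is the duality between classical and pure-state channels, developed by Renes \cite{Re}.

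\begin{proof}[Proof of Proposition \ref{crit}(b)]
\emph{Step 1: reduction to lists.} Insert $A(g)=\int_0^\infty\mathbf 1\{A(g)\ge u\}\,du$ into eq.~(\ref{gauge}) and use the triangle inequality. The measure $P_0(dA)\,du$ induces a permutation-invariant measure on nonempty sets. Its restriction to the sets containing $0$ is the law of the list, so its mass on sets of size $n$ is $(q^2/n)P(|S|=n)$.

Accordingly, draw $x_f$ from the spectrum and let $S_f$ be a uniform subset of $G$ of size $q^{2-x_f}$, independently for each face. Define the unit product vector
\[
\Psi(\mathbf g)=\prod_f|S_f|^{-1/2}\mathbf 1_{S_f}(g_f),\qquad \mathbf g=(g_f).
\]
Then $[|\langle e_q(a\sigma_o)\rangle|]\le[\mathcal F]$, where
\[
\mathcal F=q^{-|V_N|}\sum_{\mathbf g}\Bigl|\sum_\sigma e_q(a\sigma_o)\Psi(\mathbf g+\nabla\sigma)^2\Bigr| .
\]

\emph{Step 2: duality.} The characters of $G$ are
\[
\chi_k(g)=e_q(k_1g_{23}+k_2g_{31}+k_3g_{12}),
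\]
where $k_i$ is a spin on the dual site opposite corner $i$. This is the kernel of the direct triangular duality, and it depends only on the differences of the $k_i$. A family of characters $\kappa=(\kappa_f)$ thus prescribes differences of dual spins across each face. Let
\[
\mathcal K_a=\{\kappa:\ \kappa(\nabla\sigma)=e_q(a\sigma_o)\text{ for all }\sigma\}.
\]
This set is nonempty because $\nabla$ is injective. The coefficient of $\sigma_1$ in $\chi_k(\nabla_f\sigma)$ is $k_3-k_2$, the difference between the two dual sites at corner $1$. So $\kappa\in\mathcal K_a$ means that the differences sum to $a$ around $o$, and to $0$ around every other site of $V_N$.

Let $\rho_a$ be the average of the projectors $|\kappa\Psi\rangle\langle\kappa\Psi|$ over $\kappa\in\mathcal K_a$. The average of $\kappa(\mathbf g-\mathbf g')$ is $e_q(a\sigma_o)$ if $\mathbf g-\mathbf g'=\nabla\sigma$, and zero if $\mathbf g-\mathbf g'$ is not a gradient. Choose one $\mathbf g$ in each coset of the gradients, and define a vector supported on that coset by $u_a^{\mathbf g}(\mathbf g+\nabla\sigma)=e_q(a\sigma_o)\Psi(\mathbf g+\nabla\sigma)$. Then
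\[
\rho_a=\sum_{\mathbf g}|u_a^{\mathbf g}\rangle\langle u_a^{\mathbf g}|,\qquad
\mathcal F=\sum_{\mathbf g}|\langle u_0^{\mathbf g}|u_a^{\mathbf g}\rangle| .
\]
For any operator $0\le O\le1$, insert $1=O+(1-O)$ in the scalar products. The Cauchy--Schwarz inequality gives
\begin{equation}
\mathcal F\le\sqrt{\operatorname{Tr}O\rho_a}+\sqrt{\operatorname{Tr}(1-O)\rho_0}. \label{fid}
\end{equation}
It suffices to find a measurement on $\kappa\Psi$ that tells $\mathcal K_0$ from $\mathcal K_a$.

\emph{Step 3: local measurements.} Consider the ring of blocks with $20L\le\|2Lz-o\|_\infty\le d-20L$. In each of them choose by a fixed rule, if possible, a connected set $B_z$ that is dual-dense for $2-x-\delta$ and contains a circuit as in (C). Blocks without such a set are not measured.

On $B_z$, any $\kappa\in\mathcal K_0\cup\mathcal K_a$ comes from dual spins $k$, unique up to a constant. The corresponding factor of $\kappa\Psi$ is
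\[
\psi_k=\bigotimes_{f\in B_z}|S_f|^{-1/2}\chi_k\mathbf 1_{S_f}.
\]
For a nontrivial character $\chi$ and a uniform set $S$ of size $n$, the mean of $|n^{-1}\sum_{g\in S}\chi(g)|^2$ is $n^{-1}\{1-(n-1)/(q^2-1)\}\le1/n$. Group the $k'\ne k$ by the level sets of $k'-k$ and use the dual of eq.~(\ref{cut}). Given $x$, we find that
\[
\epsilon_z=\sum_{k'\neq k}|\langle\psi_k|\psi_{k'}\rangle|^2
\]
has mean at most $C(L)q^{-\delta}$.

We use the square-root measurement \cite{HJSWW}. Let $\Gamma$ be the Gram matrix of the $\psi_k$. Polar decomposition gives vectors $\phi_k$ such that $\Pi=\sum_k|\phi_k\rangle\langle\phi_k|$ is a projector and $\langle\phi_k|\psi_k\rangle=(\sqrt\Gamma)_{kk}$. Since $\sqrt t\ge(3t-t^2)/2$ for $t\ge0$, this overlap is at least $1-\epsilon_z/2$. Take the measurement operators $|\psi_k\rangle\langle\phi_k|$ and $1-\Pi$. With probability at least $1-\epsilon_z$ they return the true $k$, and in that case they \emph{leave the state unchanged}.

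Measure the blocks in $49$ rounds according to $z$ modulo $7$, so that the blocks of one round are disjoint. Only measurements within index distance $6\cdot49$ of $z$ can affect the outcome at $z$. If these alone are performed, all are correct with averaged probability $1-O(q^{-\delta})$. Since $\kappa\Psi$ is a product vector and the $S_f$ are independent, outcomes at mutual distances greater than $600$ are independent.

Call a block \emph{correct for $\kappa$} if it is measured and its outcome agrees with $\kappa$ on $B_z$. We have shown that, for large $q$, the blocks not correct for the true $\kappa$ obey (P).

\emph{Step 4: the test.} Say that $\kappa$ \emph{fits} the outcomes if more than half of the blocks are correct for $\kappa$ on every self-avoiding path across the ring, diagonal steps allowed. By (P), the true $\kappa$ fits except with probability $Ce^{-cd/L}$.

Suppose that $\kappa\in\mathcal K_0$ and $\kappa'\in\mathcal K_a$ both fit. Every path across the ring then contains a block correct for both, so such blocks form a nearest-neighbor circuit around $o$. Their circuits of faces contain a closed chain that winds once around $o$ and on which $\kappa=\kappa'$. Along this chain the differences sum to $0$ for $\kappa$ and to $\pm a$ for $\kappa'$, which is impossible.

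Let $O$ represent the event that some element of $\mathcal K_0$ fits. Both traces in eq.~(\ref{fid}) then have configurational average at most $Ce^{-cd/L}$. Jensen's inequality completes the proof.
\end{proof}

\section{Multicritical points and lines}
We can now state the main result.

\begin{theorem}
For each $s$ in an open interval, consider three-body disorders whose spectra converge to $\mu_s$ as $q\to\infty$. Assume that $(\mu_s)$ is strictly increasing. Then there is $s_c$, possibly an endpoint of the interval, with the following properties.
\begin{itemize}
\item[(a)] For each $s>s_c$ the model is ferromagnetic for all large $q$. For each $s<s_c$ it is paramagnetic for all large $q$.
\item[(b)] $s_c$ is the percolation threshold of the optimal set $B(x)$ with weights of law $\mu_s$.
\item[(c)] If $\mu_{s_0}=\mu_{s_0}^*$, then $s_c=s_0$, and the conjecture (\ref{conj}) is asymptotically exact.
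\end{itemize}
\end{theorem}

\begin{proof}
Let $s_c$ be the infimum of the $s$ for which $\mu_s$ satisfies (C), or the upper endpoint if there are none. By monotonicity, (C) holds for all $s>s_c$. For $s<s_c$, choose $s<s'<s''<s_c$. The law $\mu_{s''}\succ\mu_{s'}$ violates (C), so Proposition \ref{dich} shows that $\mu_s^*\succ\mu_{s'}^*$ satisfies (C). Part (a) follows from Proposition \ref{crit}, and part (b) from the remarks after (P).

If $\mu_{s_0}$ is symmetric, the two alternatives of Proposition \ref{dich} coincide. Then $\mu_s$ satisfies (C) for $s>s_0$, and $\mu_s^*$ does for $s<s_0$. Hence $s_c=s_0$. A symmetric law has mean $1$, so eq.~(\ref{mean}) gives the last assertion.
\end{proof}

For Ohzeki's three-body model, eq.~(\ref{theta}) gives $q^3p_{3c}\to1/2$. For the Gaussian model with constant $\beta$, we obtain $\beta_c^2=(2+o(1))\ln q$. More generally, let $\beta^2=2(s+\xi_0)\ln q$, where $\xi_0$ is any symmetric random variable whose support is an interval inside $(-1,1)$. Then $s_c=1$, whatever the law of $\xi_0$.

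For the models (\ref{oh}) we can also treat two-body interactions and give estimates at finite $q$. Put $t=v_2/q$ and
\[
y=3t^2+t^3+\frac{v_3}{q^3}\times
\begin{cases}(1+t)^3&\text{(type I)},\\ (1+v_2)^3&\text{(type II)}.\end{cases}
\]
For $v_2=0$ we have $y=\theta/(1-\theta)$.

\begin{theorem}
For both types the following hold.
\begin{itemize}
\item[(a)] For every $q$, the model is paramagnetic if $y<1$.
\item[(b)] If $t$ and $y$ have finite limits as $q\to\infty$, with $\lim y>1$, the model is ferromagnetic for all large $q$.
\item[(c)] For bounded $t$ and $y$, the conjectured line (\ref{conj}) satisfies $y=1+O(1/\ln q)$.
\item[(d)] If $v_2=0$, then for every $\eps>0$ and all large $q$ the model is ferromagnetic for $\theta\ge1/2+q^{-3/8+\eps}$.
\end{itemize}
\end{theorem}

\begin{proof}
Expand eq.~(\ref{oh}) into $16$ nonnegative terms, and select one on each face with probability proportional to its value at $g=0$. The variables $l_{ij},m_{ij}$ in the selected term vanish, and the others are independent and uniform. Call a bond open if it occurs in the selected term. The weights for joining no corners, a given pair only, and all three corners are in the ratio $1:t:y$.

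Bollob\'as and Riordan \cite{BR}, extending ref.~\cite{CL}, proved that this percolation model has exponentially decaying cluster sizes when joining all three corners is less likely than joining none. Planar duality exchanges these two probabilities.

(a) Expand $Z_a$ in eq.~(\ref{gauge}). A term vanishes unless its open bonds join $o$ to $V_N^c$, and otherwise it is bounded by the same term of $Z_0$. So $[|\langle e_q(a\sigma_o)\rangle|]$ is at most the probability of this connection.

(b) The dual percolation decays exponentially. Hence, for some fixed $L$ and all large $q$, an open circuit goes around the annulus of a block with probability greater than $1-\eps_0$. A \emph{marked cycle} is a simple cycle of bonds with a choice of $l_{ij}$ or $m_{ij}$ on each bond. Call a block good if both of the following hold.
\begin{enumerate}
\item Some marked cycle around its annulus has all chosen values zero.
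\item Every marked cycle in it with zero oriented sum has all chosen values zero.
\end{enumerate}
A sum that contains a uniform variable vanishes with probability $1/q$, so the second property fails with probability at most $C(L)/q$. The gauge transformation adds $\sigma_i-\sigma_j$ to each value and preserves oriented sums. If the block is good for $A$ and $A^\sigma$, the cycle supplied by $A^\sigma$ therefore has zero values for $A$ as well, and $\sigma$ is constant on it. Lemma \ref{peierls} applies.

(c) Given the selected term, the variable $X$ of \S4.1 is uniform on $q^2$, $q$ or $1$ elements. Revealing the term lowers the entropy by at most $\ln16$. Hence
\[
H/\ln q=(2+3t)/(1+3t+y)+O(1/\ln q).
\]

(d) Call a block good if it has a circuit of faces with $m=0$ and no face with $m\in G\setminus\{0\}$. If it is good for $A$ and $A^\sigma$, then $m+\nabla_f\sigma=0$ along a circuit. There $m\in G$, so $m=0$ and $\sigma$ is constant.

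The faces with $m=0$ dominate site percolation of density $\theta$ on a triangular lattice. Its correlation length is $(\theta-1/2)^{-4/3+o(1)}$ \cite{Ke,SW}, and at a large multiple of that length the circuit has probability greater than $1-\eps_0$. We may thus take $L\le q^{1/2-\eps}$. A face has $m\in G\setminus\{0\}$ with probability $(q^2-1)p_3\le1/q$, so a block contains such a face with probability $O(L^2/q)\to0$. Lemma \ref{peierls} applies, and $c/L>1/q$.
\end{proof}

Thus both multicritical lines tend to $y=1$, as do Ohzeki's predictions. For $v_2=0$, put $e=q^2(q-1)p_3$ and $p_0=1-(q^3-1)p_3$. Equation (\ref{conj}) reads
\[
(1-e)\ln(1-e)-p_0\ln p_0-(q^2-1)p_3\ln p_3=(1-2e)\ln q .
\]
This is the equation of ref.~\cite{O07}, where the coefficient $q^2-1$ is misprinted as $q^3-1$. Expansion gives $H/\ln q=(1-\theta)(2+1/q)+o(1/q)$, so the root is $\theta=1/2+1/(4q)+o(1/q)$. By (a) and (d), the predicted $p_{3c}$ is correct to relative error $q^{-3/8+o(1)}$.

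Finally, symmetry in Theorem 1(c) cannot be weakened to a condition on the mean.

\begin{theorem}
For small $p>0$, let $\mu=p\,\delta_{1/4}+(1-p)\delta_{1+\eps}$, with $\eps$ chosen so that the mean is $1-p^4$. Every three-body disorder with limiting spectrum $\mu$ is ferromagnetic for large $q$, although $H/\ln q\to1+p^4$. Every one with limiting spectrum $\mu^*$ is paramagnetic for large $q$, although $H/\ln q\to1-p^4$.
\end{theorem}

\begin{proof}
Appendix B shows that $\mu$ satisfies (C). Apply Proposition \ref{crit} and eq.~(\ref{mean}).
\end{proof}

Gaussian models with two values of $\beta$ realize both cases. They are isotropic and, by \S4.1, satisfy (i) and (ii).

\section{Discussion}
At large $q$, a three-body Potts spin glass on the Nishimori line has the same transition point as a random ferromagnet whose couplings are distributed according to the spectrum. Duality acts on the whole spectrum by $x\to2-x$. The conjecture tests only the mean, so it succeeds for symmetric spectra and can fail for others.

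Self-duality of the one- and two-replica systems does not distinguish these cases. It holds for the models of Theorem 3, where the conjecture fails. It does not hold for the lines of Theorem 2, where the conjecture is asymptotically exact.

The exact locations obtained here concern $q\to\infty$. For small $q$ we prove only the bound of Theorem 2(a), so the values predicted in ref.~\cite{O07} for $q=2,\dots,5$ are neither proved nor disproved. We do not know whether $1/(4q)$ is the true first correction to $\theta_c$. Theorem 1 gives no rate of convergence, and for a family without a symmetric member it characterizes $s_c$ without giving a closed form.

\appendix
\section{Proof of Proposition \ref{dich}}
Put $\omega(x)=B(x)\cup\{f:x_f=2\}$, and define $\omega^*$ dually. Adding faces of weight $2$ to a maximizer gives another maximizer, since each raises $r$ by at most $2$.

\subsection{Duality of the optimal sets}
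\begin{lemma}\label{cover}
Let the weights be independent and identically distributed, and let $\eta>0$. Almost surely every face lies in $\omega(x)$ or in $\omega^*(x')$, where $x'=T_\eta(2-x)$.
\end{lemma}

\begin{proof}
Let $\Lambda=Q_n$. Let $W$ and $W^*$ be $B_\Lambda(x)$ and $B_\Lambda^*(x')$, each with its faces of weight $2$ in $\Lambda$ added. On $D=\Lambda\setminus(W\cup W^*)$ we have $x+x'=2+\eta$.

The set $W^*$ contains $\Lambda\setminus(W\cup D)$, and the faces outside $\Lambda$ identify only $O(n)$ dual sites of $\Lambda$. Equations (\ref{opt}) and (\ref{euler}) give
\[
(2+\eta)|D|\le r(D|W)+r^*(D|W^*)\le2|D|+O(n).
\]
So $|D|=O(n)$. The uncovered faces of $\Lambda$ lie in $D$, and translation invariance shows that a given face is uncovered with probability zero.
\end{proof}

\subsection{Long crossings}
The set $\omega(x)$ increases with $x$. By Harris's inequality, it and its complement are each positively associated. Their laws are invariant under translations, rotation by $2\pi/3$, and reflection in the vertical axis of a face. The following adapts an argument of Tassion \cite{Ta} to these symmetries and to two colors.

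\begin{lemma}\label{rsw}
For every integer $k_0$ there is $c_0>0$ such that one of $\omega$ and $\omega^c$ crosses some $\ell\times k_0\ell$ rectangle the long way with probability at least $c_0$, for arbitrarily large $\ell$.
\end{lemma}

\begin{proof}
Suppose not, and put $k_1=2k_0$. Let $R(w,h)$ consist of the faces in rows $0,\dots,h$ whose centers have abscissa in $[0,w]$, measured from a face in row $0$. For integer $w$ it is mirror symmetric. Let $\mathcal H(w)$ and $\mathcal V(w)$ be the events that $\omega$ crosses it horizontally and vertically. Either event fails exactly when $\omega^c$ crosses in the other direction. Call a rectangle \emph{balanced} for a color if both of that color's crossings have probability at least $1/6$.

For large $h$, our supposition gives $w\in[h/k_1,k_1h)$ with
\[
P(\mathcal V(w))<1/2\le P(\mathcal V(w+1)).
\]
If $P(\mathcal H(w))<1/2$, then $R(w,h)$ is balanced for $\omega^c$. Otherwise, note that a vertical crossing of $R(w+1,h)$ either lies in one of two copies of $R(w,h)$ or joins the two sides. So $P(\mathcal V(w))\ge1/6$ or $P(\mathcal H(w+1))\ge1/6$, and one of the two rectangles is balanced for $\omega$.

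Take such a rectangle $R_k$ of height $M^k$ for every large $k$, with $M=2k_1^2$. The widths at least double at each step. One color, which we call open, occurs for a set of $k$ of upper density at least $1/2$.

For these $k$, let $\mathcal L(I)$ be the event that an open horizontal crossing of $R_k$ ends on the right side in a row belonging to $I$. Let $a$ be the least row with $P(\mathcal L([0,a]))\ge1/24$, and $b$ the greatest with $P(\mathcal L([b,M^k]))\ge1/24$. Then $P(\mathcal L([a,b]))\ge1/12$, and in particular $a\le b$. Put $\alpha_k=b-a+1$. Since $1\le\alpha_k\le M^k+1$, the density bound gives arbitrarily large $k<k'$ in our set with $\alpha_{k'}\le M^3\alpha_k$.

Write $R=R_k$ and $R'=R_{k'}$, with widths $w$ and $w'$, and keep $a,b$ for $R$. In $R$ require $\mathcal L([0,a])$, $\mathcal L([b,M^k])$, their mirror images, and a vertical crossing. This has probability at least $24^{-4}/6$. It produces one cluster that touches each side of $R$ in a row at most $a$ and in a row at least $b$.

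For $R'$, some interval $I$ of at most $\alpha_k$ rows has $P(\mathcal L(I))\ge1/(12M^3)$. Align the right side of $R'$ with that of $R$. Shift it by an even number of rows so that $I\subset[a-1,b+1]$. A crossing that realizes $\mathcal L(I)$ starts to the left of $R$, so by planarity it meets the cluster in $R$ or ends next to it. The same holds for the mirror image about the axis of $R$.

With probability bounded below, a horizontal crossing of $R'$ is therefore joined to one of $R'+(w'-w)e_1$. Intersect $6k_0k_1$ successive translates of this event by $(w'-w)e_1$, and require a vertical crossing in each translate of $R'$. Since $w'-w\ge M^{k'}/(2k_1)$, we obtain an open path of horizontal extent at least $3k_0M^{k'}$ in a strip of height $3M^{k'}$. Its probability is bounded below, a contradiction.
\end{proof}

\subsection{Sharp threshold}
Let $x$ have law $\nu$, and fix a large absolute $k_0$. By Lemmas \ref{cover} and \ref{rsw}, after exchanging $\nu$ and $\nu^*$ if necessary, $\omega(T_\eta x)$ has these long crossings for every $\eta>0$. We show that every $\mu\succ\nu$ then satisfies (C).

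Take $\eta$ small with $2/\eta$ an integer. Let $\lambda_0$ be the law of $T_\eta x$ rounded up to a multiple of $\eta$. Let $\lambda_t$ be obtained by moving mass $t$ from its lowest atom to its highest. Here $0\le t\le t_0$, where $t_0>0$ is at most $\eta$ and at most half the mass of the lowest atom. If there is only one atom, $\omega$ is the whole lattice and the conclusion of this subsection is trivial.

For an increasing event $E$ of finitely many weights, let $I_f(E)$ be the probability that changing $x_f$ alone can change whether $E$ occurs. Then
\begin{equation}
\frac{d}{dt}P_t(E)=\sum_fI_f(E)\ge cP_t(E)(1-P_t(E))\ln\frac1{2\max_fI_f(E)}. \label{kkl}
\end{equation}
The inequality is the influence theorem of ref.~\cite{BKKKL}, in the form given in ref.~\cite{Gr}. We control the maximum by averaging over translates, as in ref.~\cite{DRT}.

Since dense sets are finite, some increasing event $E$ of finitely many weights implies the long crossing and has $P_0(E)\ge c_0/2$. Let $E_k$ be the union of its translates by $[-k,k]^2$. Put $p_k=P_t(E_k)$ and $j=\lfloor\ell^{1/4}\rfloor$.

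As $\sum_{j\le k\le\ell}(p_{k+j}-p_{k-j})\le2j$, all but $2\ell^{3/4}$ of these $k$ satisfy $p_{k+j}-p_{k-j}\le\ell^{-1/2}$. Fix such a $k$. For $z\in[-j,j]^2$, both $E_k$ and its translate by $z$ lie between $E_{k-j}$ and $E_{k+j}$. All atoms have mass bounded below, so
\[
|I_f(E_k)-I_{f-z}(E_k)|\le C\ell^{-1/2}.
\]
If some influence exceeds $\ell^{-1/4}$, the sum of the influences is thus at least $\ell^{1/4}/2$. Otherwise we use the inequality in eq.~(\ref{kkl}). In both cases $dp_k/dt\ge c(1-p_k)\ln\ell$.

The average $\bar p$ over $j\le k\le\ell$ therefore satisfies
\[
d\bar p/dt\ge c\,(1-\bar p-3\ell^{-1/4})\ln\ell .
\]
Integration gives $1-\bar p(t_0)\le\ell^{-c}$. Hence, under $\lambda_{t_0}$, the set $\omega$ crosses a $5\ell\times(k_0-4)\ell$ rectangle the long way except with probability $\ell^{-c}$.

Put $L=\lceil\ell\ln^2\ell\rceil$ and $\Lambda=Q_{6L}$. Cover $\Lambda$ by $O(\ln^4\ell)$ overlapping copies of this rectangle, in its three orientations related by rotation through $2\pi/3$. With probability tending to one, all are crossed. The crossings then contain disjoint nested circuits $\gamma_0,\dots,\gamma_m$ in $\Lambda$, numbered outward, with $m\ge c\ln^2\ell$ and with $\gamma_0$ placed as in (C). We may take $\gamma_0$ without chords.

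\subsection{Passage to a finite box}
These circuits may rely on dense sets that extend far outside $\Lambda$. We remove this dependence by raising the weights, now of law $\lambda_{t_0}$, to $x'=T_\eta x$.

In a sufficiently large box there is a maximizer $W$ for $x$ that agrees with $\omega(x)$ on $\Lambda$. Let $W'=B_\Lambda(x')\cup\{f\in\Lambda:x'_f=2\}$ and $D=(W\cap\Lambda)\setminus W'$. Faces of $D$ have $x_f>0$ and $x'_f<2$, so $x'=x+\eta$ on $D$. Let $D_i$ be the part of $D$ strictly inside $\gamma_i$.

Faces outside $\gamma_i$ share no site with those inside, and $\gamma_i$ is connected. They therefore add no connections inside it. Equation (\ref{opt}) gives
\begin{align*}
x(D_i)&\ge r(D_i|W\setminus D_i)\ge r(D_i|W'\cup\gamma_i)\\
&\ge r(D_i|W')-2|\gamma_i\cap D|\ge x'(D_i)-2|\gamma_i\cap D| .
\end{align*}
Hence $|D_{i+1}|\ge(1+\eta/2)|D_i|$. Since $|D_m|\le|\Lambda|$ and $m\gg\ln L$, the set $D_1$ is empty for large $\ell$. Thus $\gamma_0\subset W'$.

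Suppose that $K=\gamma_0\setminus B_\Lambda(x')$ is nonempty. Its faces have weight $2$. Two sites of any face of $\gamma_0$ are joined by the rest of $\gamma_0$, so $r(K|B_\Lambda(x'))\le2|K|-1<x'(K)$. This contradicts eq.~(\ref{opt}).

The law of $x'$ therefore satisfies (C). Its quantile function is at most $T_{3\eta}(F_\nu^{-1}(\min(u+\eta,1)))$. By eq.~(\ref{order}), any $\mu\succ\nu$ dominates it when $\eta$ is small, and so satisfies (C). \qed

\section{Condition (C) for the law of Theorem 3}
Here $o(1)$ refers to $p\to0$, and constants are absolute. Note that $0<\eps<p$. Put $L=\lceil p^{-4}\rceil$, $\Lambda=Q_{6L}$ and $B=B_\Lambda(x)$.

\emph{Raising the mean.} Whenever all three faces at a site have weight $1/4$, raise them to $3/10$. Call the new weights $\tilde x$. No maximizer for $x$ or $\tilde x$ contains a raised face, because removing the faces at that site lowers $r$ by at least $1$ and the weight by at most $9/10$. Hence $B=B_\Lambda(\tilde x)$.

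A face is raised with probability between $p^3$ and $3p^3$. The mean of $\tilde x$ is therefore $1+\gamma$, with $p^3/40\le\gamma\le p^3$. The mean has passed $1$ while the optimal set has not changed, and this is the effect that the conjecture misses.

\emph{Fluctuations.} Put $\zeta_f=\tilde x_f-1-\gamma$. The boundary $\partial U$ of a set of faces consists of $n(U)$ disjoint loops on a honeycomb lattice, of total length $|\partial U|$. We claim that, with probability $1-o(1)$,
\begin{equation}
|\zeta(U)|\le o(1)|\partial U|+Cn(U)\qquad\text{for all }U\subset\Lambda. \label{fluct}
\end{equation}
We use coarse graining of the kind familiar from the random-field Ising model \cite{FFS}.

Tile the lattice by nested cells of sides $b=2^ib_0\le CL$, where $b_0=\lceil p^{-1/4}\rceil$. Except with probability $CL^2(pb_0^2)^{21}=o(1)$, each smallest cell meeting $\Lambda$ has at most $20$ faces with $x_f=1/4$. Then $\zeta$ sums to $O(1)$ on any subset of such a cell.

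The $\zeta_f$ are bounded and centered, have variance $O(p)$, and split into boundedly many classes of independent variables. By Bernstein's inequality, a cell of side $b$ has $|\zeta(\text{cell})|\le p^{1/5}b$ except with probability $C\exp(-cp^{-1/20})$. With probability $1-o(1)$ this holds for all cells meeting $\Lambda$.

The interior of a loop of length $n$ is a disjoint union of $O(n/b)$ maximal cells of each side $b$, together with parts of $O(n/b_0+1)$ smallest cells. The sum of $\zeta$ over it is thus at most $Cp^{1/5}n\ln L+C(p^{1/4}n+1)$ in modulus. The indicator of $U$ is a signed sum of the indicators of its loop interiors, so eq.~(\ref{fluct}) follows.

\emph{The complement of $B$.} Let $k(U)$ be the number of components of $U$. A dual site that borders $j\ge1$ faces of $U$ contributes $j/3+(3-j)/3$ to the number of dual sites. Exactly $|\partial U|/2$ of them have $j=1$ or $2$. Hence
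\[
r^*(U)\ge|U|+|\partial U|/6-k(U).
\]

Let $U$ be a union of components of $Q_n\setminus B$, with $n\le6L$. Let $e(U)$ be the number of its faces in the outer layer of $Q_n$. The set $(B\cup U)^c$ shares at most $3e(U)$ dual sites with $U$. Equations (\ref{opt}) and (\ref{euler}) give
\begin{equation}
\tilde x(U)\le r(U|B)\le|U|-|\partial U|/6+k(U)+3e(U). \label{hole}
\end{equation}

Each inner loop of $U$ encloses a whole component $K$ of $B$. A finite set $K$ of faces has at least $|K|+2$ sites, so denseness gives $(1+\eps)|K|>r(K)\ge|K|+1$. The loop therefore has length at least $c\eps^{-1/2}$, and $n(U)\le k(U)+o(1)|\partial U|$. Combining this with eqs.~(\ref{fluct}) and (\ref{hole}), we obtain
\begin{equation}
\gamma|U|+|\partial U|/7\le C\{k(U)+e(U)\}. \label{final}
\end{equation}

We apply eq.~(\ref{final}) three times.
\begin{enumerate}
\item A component of $\Lambda\setminus B$ that avoids the outer layer of $\Lambda$ has bounded diameter.
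\item The union $U_0$ of the other components has $k(U_0)\le e(U_0)\le CL$, so $|U_0|\le CL/\gamma$.
\item For some $n\in[5L,6L]$, the outer layer of $Q_n$ therefore contains at most $C/\gamma$ faces of $U_0$. Every component of $U_0\cap Q_n$ meets this layer, so $|\partial(U_0\cap Q_n)|\le C/\gamma=o(L)$. Hence $U_0$ does not reach $Q_{4L}$.
\end{enumerate}
With probability $1-o(1)$, no path outside $B$ crosses $Q_{4L}\setminus Q_{3L}$. Then $B$ contains the circuit required in (C). \qed

\end{document}
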